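\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Wc}{\overline{W}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}
\title{Borchers' Commutation Relations without an Invariant Vector:\\
Charged Sectors, Solitons and Massive Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Borchers, the modular objects of a wedge algebra in the vacuum act on the translations as the boosts and the reflection of the wedge. Mund extended this to localizable sectors with finite statistics, assuming Haag duality, positive energy and irreducibility of the sector on the wedge. We prove a version in which the invariant vector is replaced by two invariant normal states, one on the wedge algebra and one on its commutant. In every dimension $d\geq2$ it applies to all sectors with an isolated mass shell, with no assumption on duality, localization or statistics. It also applies to all translation covariant charged or soliton sectors of finite index, with no assumption on the energy or on the relative commutant. We deduce a CPT theorem for solitons, and we show that a massive soliton between vacua with wedge duality always has finite dimension. This answers a question of Schlingemann.
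\end{abstract}

\section*{Introduction}

Borchers \cite{B92} discovered that positivity of the energy fixes the way in which the modular objects of a wedge algebra and the vacuum act on the translations. The modular group acts as the boosts of the wedge, and the modular conjugation as the reflection about its edge. In two dimensions this produces Poincar\'e and CPT symmetry from translation covariance. In higher dimensions it is the starting point of most algebraic approaches to the Bisognano--Wichmann theorem.

The theorem needs a translation invariant vector, and a charged sector has none. The problem of finding a substitute was raised in \cite[Sect.~VII.4]{B00}. Mund \cite{M09} treated sectors with possibly non-Abelian braid group statistics by means of relative modular objects, and used the result in \cite{M10}. He assumes that
\begin{enumerate}\itemsep0pt
\item the sector is localizable in space-like cones with respect to a single vacuum;
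\item this vacuum satisfies Haag duality;
\item the statistics is finite;
\item the energy is positive, and the spectrum has a Lorentz invariant lower boundary;
\item the sector remains irreducible as an endomorphism of the wedge algebra.
\end{enumerate}
The extension to solitons is left there as an open problem.

Here we show that the commutation relations hold as soon as the wedge algebra and its commutant each carry an invariant normal state (Theorem~\ref{T1}). The modular operator is the spatial derivative of the two states, and their invariance is also necessary for the relations. We then construct these states in two situations (Theorem~\ref{T2}). The first is a positive energy sector with an isolated mass shell, where nothing else is assumed. The second is a sector of finite index between two possibly different vacua, where neither duality nor any spectral property of the sector is assumed. In Mund's setting, 4 and 5 can therefore be dropped (Corollary~\ref{C1}).

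The commutation relations in turn control the index (Theorem~\ref{T3}). Schlingemann \cite{S96} proved that three natural constructions of the antiparticle of a massive soliton agree if the soliton has finite dimension, and asked whether infinite dimension can occur \cite[Sect.~4]{S96}. M\"uger \cite{Mue98} excluded it under Haag duality and the split property for wedges. We exclude it under wedge duality alone, which is the standing assumption of \cite{S96}. We also obtain a CPT theorem for solitons (Corollary~\ref{C2}). Rehren's CPT theorem \cite{R98} concerns solitons given by automorphisms, and assumes Poincar\'e covariance and point-like soliton fields. Ours needs none of this, but it is a statement about observables and not about soliton fields.

Several earlier results are close to ours. Guido and Longo \cite{GL92} derive the covariance of sectors with finite statistics from modular covariance of the vacuum and a regularity property. As explained in \cite{M09}, this essentially covers Mund's theorem for $d=2$. Property 5 was known for M\"obius or Poincar\'e covariant sectors \cite{GL96,GLRV}, and under the split property \cite{GL92}. In covariant sectors the boosts were expressed through relative modular operators by Longo \cite{L97}; see also \cite{BCL,LP26}. Versions of Borchers' theorem for one weight in its GNS representation are in \cite{AZ,Fa26}.

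Our proofs borrow four ideas. These are Connes' $2\times2$ matrix trick \cite{C73}, the cluster argument for additivity of the spectrum \cite{DHR}, the use of dilation invariance to obtain irreducibility \cite{GL96}, and the Buchholz--Fredenhagen estimate for one-particle states \cite{BF}. The description of the conjugate charge by a limit state goes back to Fredenhagen \cite{F81,F93}. The new step is to combine a sector, its conjugate and its two limit states into one system to which Borchers' original theorem applies.

We do not treat sectors of infinite statistics in which only invariant weights exist. Nor do we claim that the modular group agrees with a given representation of the boosts.

\section{Setting, Assumptions and Results}\label{sec1}

Let $d\geq2$, let $W=\{x\in\RR^d:|x^0|<x^1\}$ with closure $\Wc$, and let $W'=-W$. Put $\ell_\pm=(\pm1,1,0,\dots,0)$ and $n=\frac12(\ell_++\ell_-)$. The boosts $\lambda_t$ and the reflection $j$ fix the edge of $W$ pointwise, and
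\[
\lambda_t\ell_\pm=e^{\mp2\pi t}\ell_\pm,\qquad j\ell_\pm=-\ell_\pm .
\]
Representations $U(x)=e^{iP\cdot x}$ of the translations are always unitary and strongly continuous, and $\spec U$ is the joint spectrum of $P$. Let $P_\pm=P^0\pm P^1$. We call $U$ \emph{semibounded} if $P_+$ and $P_-$ are bounded below, \emph{positive} if $P_\pm\geq0$, and \emph{normalized} if $\inf P_+=\inf P_-=0$. A semibounded representation becomes normalized on multiplication by $e^{-ik\cdot x}$, for a unique $k$ in the $x^0$-$x^1$ plane.

We use Borchers' theorem \cite{B92} in the following form. Let $\Omega$ be cyclic and separating for a von Neumann algebra $\cM$, with modular objects $\Delta_\Omega,J_\Omega$. Let $U$ be positive, leave $\Omega$ invariant, and satisfy
\begin{equation}\label{half}
U(a)\,\cM\,U(-a)\subset\cM,\qquad a\in\Wc .
\end{equation}
Then
\begin{equation}\label{B}
\Delta_\Omega^{it}U(x)\Delta_\Omega^{-it}=U(\lambda_tx),\qquad J_\Omega U(x)J_\Omega=U(jx).
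\end{equation}
(For $x$ along the edge, $U(x)$ implements an automorphism of $\cM$ and fixes $\Omega$, so it commutes with the modular objects.)

\paragraph{Wedge systems.}
A \emph{wedge system} consists of a von Neumann algebra $\cM$ on a Hilbert space $\cH$ and a representation $U$ on $\cH$ which satisfy \eqref{half} and
\begin{equation}\label{erg}
\cM\cap U(\RR n)'=\CC1=\cM'\cap U(\RR n)' .
\end{equation}
No invariant vector and no spectral condition is required. We write $\alpha_x=\Ad U(x)$, $\cM_x=\alpha_x(\cM)$ and $\cM'_x=\alpha_x(\cM')$. Any two translates of $W$ lie in a third, so $\cM_\infty=\bigcup_x\cM_x$ and $\cM'_\infty=\bigcup_x\cM'_x$ are $*$-algebras.

An \emph{asymptotic state} on $\cM$ is a normal state $\varphi$ with $\varphi\circ\alpha_{sn}=\varphi$ for $s\geq0$. An asymptotic state $\psi$ on $\cM'$ is defined in the same way with $s\leq0$. By Lemma~\ref{Lerg} below, such states are unique if they exist, and they extend to translation invariant states on $\cM_\infty$ and $\cM'_\infty$. We denote the GNS data of the extensions by $(\cH_\varphi,\pi_\varphi,\Omega_\varphi,U_\varphi)$ and $(\cH_\psi,\pi_\psi,\Omega_\psi,U_\psi)$.

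Given $\varphi$ and $\psi$, we define the conjugate Hilbert space as follows. Let
\begin{equation}\label{Y}
\begin{gathered}
\cY=\{Y\in B(\cH,\cH_\psi):\ YA'=\pi_\psi(A')Y\ \text{ for all }A'\in\cM'\},\\
\beta_x(Y)=U_\psi(x)\,Y\,U(-x),\qquad \cY_\infty=\textstyle\bigcup_x\beta_x(\cY).
\end{gathered}
\end{equation}
For $Y_1,Y_2\in\cY_\infty$ one has $Y_1^*Y_2\in\cM_\infty$. Let $\bar\cH$ be the Hilbert space obtained from $\cY_\infty$ with the scalar product below, and let $\bar U$ be the induced representation:
\begin{equation}\label{Hbar}
\langle[Y_1],[Y_2]\rangle=\varphi(Y_1^*Y_2),\qquad \bar U(x)[Y]=[\beta_x(Y)] .
\end{equation}
Our Tomita operator is the anti-linear map from $\cH$ to $\bar\cH$ given by
\begin{equation}\label{S}
S\,Y^*\Omega_\psi=[Y],\qquad Y\in\cY .
\end{equation}
Multiplying $U$ by a character changes neither $\bar\cH$ nor $S$.

\begin{Thm}[Commutation Relations]\label{T1}
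Let $(\cM,U)$ be a wedge system with asymptotic states $\varphi$ on $\cM$ and $\psi$ on $\cM'$. The following conditions are equivalent:
\begin{enumerate}\itemsep0pt
\item[(i)] $U$ is semibounded;
\item[(ii)] $\psi$ is faithful and $U_\psi$ is positive.
\end{enumerate}
Suppose that they hold, and normalize $U$. Then $\varphi$ is faithful, $\cM$ is a factor, and $U_\varphi$ and $\bar U$ are positive. The operator $S$ is closable, and its closure has the polar decomposition $J\Delta^{1/2}$, where $J:\cH\to\bar\cH$ is anti-unitary and $\Delta=d\varphi/d\psi$ is the spatial derivative. For all $t\in\RR$ and $x\in\RR^d$,
\begin{align}
\Delta^{it}\,U(x)\,\Delta^{-it}&=U(\lambda_tx),\label{DU}\\
J\,U(x)\,J^{-1}&=\bar U(jx).\label{JU}
\end{align}
Conversely, if $\varphi,\psi$ are any faithful normal states on $\cM,\cM'$ such that $d\varphi/d\psi$ satisfies \eqref{DU}, then they are asymptotic states.
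\end{Thm}

It follows that $U\oplus\bar U$, $\Delta^{it}\oplus J\Delta^{it}J^{-1}$ and the involution $\xi\oplus\eta\mapsto J^{-1}\eta\oplus J\xi$ represent, on $\cH\oplus\bar\cH$, the group generated by the translations, the $\lambda_t$ and $j$.

To describe the action on the algebras, put $\cN=\pi_\psi(\cM')'$ and $\cN_x=\Ad U_\psi(x)(\cN)$. The formula $\bar\pi(B)[Y]=[BY]$ defines a representation $\bar\pi$ of $\bigcup_x\cN_x$ on $\bar\cH$. It is normal on each $\cN_x$ and covariant under $\bar U$. Let $\Delta_\varphi,J_\varphi$ be the modular objects of $(\pi_\varphi(\cM),\Omega_\varphi)$, and $\Delta_\psi,J_\psi$ those of $(\cN,\Omega_\psi)$.

\begin{Prop}[Implementation Properties]\label{P1}
Under the conditions of Theorem~\ref{T1}, $\Ad\Delta^{it}$ maps $\cM_x$ onto $\cM_{\lambda_tx}$, and
\begin{align}
\pi_\varphi\circ\Ad\Delta^{it}&=\Ad\Delta_\varphi^{it}\circ\pi_\varphi&&\text{on }\cM_\infty,\label{I1}\\
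\pi_\psi\circ\Ad\Delta^{it}&=\Ad\Delta_\psi^{it}\circ\pi_\psi&&\text{on }\cM'_\infty,\label{I2}\\
\Ad J&=\bar\pi\circ\Ad J_\psi\circ\pi_\psi&&\text{on }\cM'_\infty.\label{I3}
\end{align}
\end{Prop}

\paragraph{Sectors.}
Let $\cO\mapsto\cA(\cO)$ be an isotonous, local and translation covariant net of unital $C^*$-algebras on the double cones, with quasi-local algebra $\cA$. A \emph{sector} is an irreducible representation $\pi$ of $\cA$ together with a representation $U$ implementing the translations. Put
\[
\cR=\pi(\cA(W))'',\qquad \cL=\pi(\cA(W'))'',\qquad\text{so that }\ \cR\subset\cL' .
\]
Both $(\cR,U)$ and $(\cL',U)$ are wedge systems. Indeed, an element of $\cR'$ or $\cL'$ which commutes with $U(\RR n)$ commutes with all local observables, and is therefore a scalar.

We call the sector \emph{admissible} if $U$ is semibounded and both $\cL'$ and $\cR'$ have asymptotic states. These restrict to asymptotic states on $\cR$ and $\cL$. Hence, in an admissible sector, Theorem~\ref{T1} and Proposition~\ref{P1} apply both to $\cM=\cR$ and to $\cM=\cL'$.

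A \emph{vacuum} is a covariant representation of $\cA$ with a cyclic invariant unit vector and with spectrum in the closed forward light cone $\overline V_+$. It satisfies \emph{wedge duality} if the von Neumann algebras generated by $\cA(W)$ and $\cA(W')$ are each other's commutants. A representation \emph{interpolates} between a left vacuum $\pi_L$ and a right vacuum $\pi_R$ if it is quasi-equivalent to $\pi_L$ on $\cA(W')$ and to $\pi_R$ on $\cA(W)$. This includes solitons and, with $\pi_L=\pi_R$, sectors localizable in double cones or space-like cones. For an interpolating sector, $\cR$ and $\cL$ turn out to be factors, and its \emph{index} is the index of $\cR\subset\cL'$. The square root of the index is the dimension used in \cite{S96}.

\begin{Thm}[Admissible Sectors]\label{T2}
A sector $(\pi,U)$ is admissible in each of the following cases.
\begin{enumerate}\itemsep0pt
\item[(a)] $\spec U\subset\overline V_+$, and for some $m>0$ the mass shell $H_m=\{p:p^2=m^2,\ p^0>0\}$ is a relatively open subset of $\spec U$.
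\item[(b)] $\pi$ interpolates between two vacua and has finite index.
\end{enumerate}
In case (a), $U$ is already normalized and $\pi$ interpolates between two vacua.
\end{Thm}

If the vacua satisfy duality, (b) has a converse. We write $\omega_R,\omega_L$ for the vacuum states, regarded as normal states on $\cR,\cL$.

\begin{Thm}[Finiteness of the Index]\label{T3}
Let $\pi$ be an admissible sector interpolating between two vacua with wedge duality. Then $\pi$ has finite index, and
\[
\cR'\cap\cL'=\CC1 .
\]
The asymptotic state on $\cL'$ is $\omega_R\circ E$, where $E$ is the unique normal conditional expectation of $\cL'$ onto $\cR$. In particular, a sector as in Theorem~\ref{T2}(a) has finite index whenever its two vacua satisfy wedge duality.
\end{Thm}

We next specialize to the setting of \cite{M09}. There $\cA_0(\cdot)$ denotes the von Neumann algebras in a vacuum representation $(\cH_0,U_0,\Omega)$ which is Haag dual for wedges and space-like cones. The sector is given by a transportable morphism $\rho$, localized in a space-like cone in $W$. It restricts to a normal endomorphism of $\cA_0(W+x)$ for $x\in-\Wc$. Finite statistics provides a conjugate $\bar\rho$ with the same localization, and operators $R,\bar R\in\cA_0(W)$ with
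\begin{equation}\label{conj}
\begin{gathered}
\bar\rho\rho(A)R=RA,\qquad \rho\bar\rho(A)\bar R=\bar RA,\qquad R^*R=\bar R^*\bar R=d_\rho1,\\
\bar\rho(\bar R^*)R=\chi_\rho1,\qquad \rho(R^*)\bar R=\chi_{\bar\rho}1,\qquad |\chi_\rho|=|\chi_{\bar\rho}|=1
\end{gathered}
\end{equation}
(see \cite{DHR,M09}). Let $S_\rho=J_\rho\Delta_\rho^{1/2}$ be the closure of $A\Omega\mapsto\bar\rho(A^*)R\Omega$, $A\in\cA_0(W)$. Define $S_{\bar\rho}$ in the same way with $\rho$ and $\bar R$.

\begin{Cor}[Localizable Charges]\label{C1}
Let $\rho$ be irreducible and translation covariant, with finite statistics. Then $\rho(\cA_0(W))'\cap\cA_0(W)=\CC1$, and the translations are implemented by a normalized representation $U_\rho$. For every such $U_\rho$ there is a normalized $U_{\bar\rho}$ implementing the translations in $\bar\rho$, with
\begin{align*}
\Delta_\rho^{it}U_\rho(x)\Delta_\rho^{-it}&=U_\rho(\lambda_tx),&
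J_\rho U_\rho(x)J_\rho^{-1}&=U_{\bar\rho}(jx),\\
J_\rho\Delta_\rho^{it}J_\rho^{-1}&=\Delta_{\bar\rho}^{it},&
J_\rho J_{\bar\rho}&=\chi_\rho1 .
\end{align*}
\end{Cor}

If $\spec U_\rho\subset\overline V_+$ has a Lorentz invariant lower boundary, then $U_\rho$ is normalized, and $\spec U_{\bar\rho}=-j\spec U_\rho$ has the same lower boundary. So these are the relations of \cite[Thm.~1]{M09}.\footnote{We do not use that theorem. Its proof compares two cocycles associated with $a\in\Wc$. As far as we can see, the intertwining relation given there shows only that their quotient commutes with $\rho(\cA_0(W+a))$, whereas commutation with $\rho(\cA_0(W))$ is needed. Our argument avoids this step.}

Finally let $d=2$. Double cones then have the form $\cO=(W+x)\cap(W'+y)$. For an admissible interpolating sector we take $\cM=\cL'$, so that $\psi=\omega_L$ and $\pi_\psi\circ\pi=\pi_L$. By locality, $\pi_L(\cA(\cO))\subset\cN_x$. We define the \emph{antisoliton} as the representation $\pi^c=\bar\pi\circ\pi_L$ of $\cA$.

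\begin{Cor}[CPT for Solitons]\label{C2}
Let $d=2$, and let $\pi$ be a sector as in Theorem~\ref{T2}(a) or (b), with $U$ normalized.
\begin{enumerate}\itemsep0pt
\item[(a)] The operators $U(x)\Delta^{it}$ represent the proper orthochronous Poincar\'e group. They act covariantly on the local net $\cO\mapsto\cM_x\cap\cM'_y\supset\pi(\cA(\cO))$.
\item[(b)] $\pi^c$ is covariant under $\bar U$, which is unitarily equivalent to $U$. It interpolates between the same vacua as $\pi$, in the opposite order.
\item[(c)] If $\pi_L$ satisfies Haag duality for wedges and double cones, then $J$ is a CPT operator:
\[
J\,\pi(\cA(\cO))''\,J^{-1}=\pi^c(\cA(-\cO))'' .
\]
\end{enumerate}
\end{Cor}

\section{Proofs}

The facts we need about spatial derivatives and the index are collected in the Appendix. We begin with four lemmas about a wedge system $(\cM,U)$. Each has a mirror image, obtained by exchanging $\cM$ with $\cM'$ and $x^1$ with $-x^1$. Put
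\[
m_T(A)=\frac1T\int_0^T\alpha_{sn}(A)\,ds .
\]
Integrals of operators are understood in the weak sense.

\begin{Lem}\label{Lerg}
Let $\varphi$ be an asymptotic state on $\cM$. It extends to a translation invariant state on the norm closure of $\cM_\infty$, normal on each $\cM_x$, such that $m_T(A)\to\varphi(A)1$ $\sigma$-weakly as $T\to\infty$. In particular, $\varphi$ is unique.
\end{Lem}
\begin{proof}
For $A\in\cM$ the means $m_T(A)$ form a bounded family in $\cM$, and
\[
\|\alpha_{rn}(m_T(A))-m_T(A)\|\leq2|r|\,\|A\|/T .
\]
By \eqref{erg}, every $\sigma$-weak cluster point is a scalar. This scalar is $\varphi(A)$, because $\varphi$ is normal and $\varphi(m_T(A))=\varphi(A)$. As $m_T$ commutes with $\alpha_x$, we get $m_T(\alpha_x(A))\to\varphi(A)1$ for all $x$. Thus the limit exists on $\cM_\infty$, hence on its norm closure. It defines an invariant state, which equals $\varphi\circ\alpha_{-x}$ on $\cM_x$.
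\end{proof}

\begin{Lem}\label{LRS}
Let $V$ be a semibounded representation. A closed subspace which is invariant under $V(\Wc)$, or under $V(-\Wc)$, is invariant under all translations.
\end{Lem}
\begin{proof}
Let $\xi$ lie in the subspace and let $\eta$ be orthogonal to it. Each of the functions $s\mapsto\langle\eta,V(s\ell_\pm)\xi\rangle$ is the continuous boundary value of a function analytic in a half-plane. It vanishes on a half-line, hence everywhere. The vectors along the edge lie in $\Wc\cap(-\Wc)$, and together with $\ell_\pm$ they span $\RR^d$.
\end{proof}

The next lemma is what transfers positivity of the energy from one representation to another.

\begin{Lem}[Additivity of the Spectrum]\label{Ladd}
Let $\varphi$ be an asymptotic state on $\cM$. Let $\sigma$ be a normal representation of $\cM'$ and $V$ a representation of the translations, both on a Hilbert space $\cK$, with $\Ad V(-a)\circ\sigma=\sigma\circ\alpha_{-a}$ for $a\in\Wc$. Define $\cY$, $\bar\cH$ and $\bar U$ by \eqref{Y} and \eqref{Hbar}, with $(\cK,\sigma,V)$ in place of $(\cH_\psi,\pi_\psi,U_\psi)$. Then $\bar U$ is a continuous unitary representation, and
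\begin{equation}\label{add}
\spec U+\spec\bar U\subset\spec V .
\end{equation}
In particular, taking $(\cK,\sigma,V)=(\cH,\mathrm{id},U)$,
\begin{equation}\label{add0}
\spec U+\spec U_\varphi\subset\spec U .
\end{equation}
\end{Lem}
\begin{proof}
The covariance of $\sigma$ gives $\beta_a(\cY)\subset\cY$ for $a\in\Wc$. So finitely many elements of $\cY_\infty$, together with their translates by vectors from a bounded set, lie in a single space $\beta_x(\cY)$. For $Y_1,Y_2$ in this space, $Y_1^*Y_2\in\cM_x$. Since $\varphi$ is invariant, and normal on $\cM_x$, the representation $\bar U(x)=e^{i\bar P\cdot x}$ is unitary and continuous.

For $Y\in\cY_\infty$ and $f\in L^1(\RR^d)$ put $Y_f=\int f(x)\beta_x(Y)\,dx$ and $\tilde f(p)=\int f(x)e^{ip\cdot x}dx$. If $f$ has compact support, normality gives $[Y_f]=\tilde f(\bar P)[Y]$. By approximation in $L^1$, for every $f$ the operator $Y_f^*Y_f$ lies in the norm closure of $\cM_\infty$, and
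\[
\varphi(Y_f^*Y_f)=\|\tilde f(\bar P)[Y]\|^2 .
\]
Let $p\in\spec U$, $q\in\spec\bar U$ and $\varepsilon>0$. Choose $Y$ and $f$ such that $\tilde f$ is supported in the $\varepsilon$-ball around $q$ and $\tilde f(\bar P)[Y]\neq0$. Choose a unit vector $\xi\in\cH$ with spectral support in the $\varepsilon$-ball around $p$. By Lemma~\ref{Lerg},
\[
\frac1T\int_0^T\|Y_fU(-sn)\xi\|^2\,ds=\langle\xi,m_T(Y_f^*Y_f)\xi\rangle\longrightarrow\varphi(Y_f^*Y_f)>0 .
\]
Hence $Y_fU(-sn)\xi\neq0$ for some $s$. Since $Y_f$ transfers energy-momentum in the support of $\tilde f$, the spectral support of this vector with respect to $V$ lies within distance $2\varepsilon$ of $p+q$. As $\spec V$ is closed, \eqref{add} follows.
\end{proof}

\begin{Lem}\label{Lmau}
Let $\varphi$ be a faithful asymptotic state on $\cM$ with $U_\varphi$ positive. If $A\in\cM$ satisfies $\sigma^\varphi_t(A)=e^{i\kappa t}A$ for all $t$, with $\kappa$ real, then $A$ is a scalar. In particular, $\cM$ is a factor.
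\end{Lem}
\begin{proof}
The vector $\Omega_\varphi$ is separating for $\pi_\varphi(\cM)$, and cyclic by Lemma~\ref{LRS}. So \eqref{B} holds in $\cH_\varphi$. The vector $\xi=\pi_\varphi(A)\Omega_\varphi$ is an eigenvector of $\Delta_\varphi^{it}$. Therefore
\[
\|U_\varphi(s\ell_\pm)\xi-\xi\|=\|U_\varphi(se^{\mp2\pi t}\ell_\pm)\xi-\xi\|
\]
for all $t$, and the right hand side tends to zero as $t\to\pm\infty$. Thus $\xi$ is invariant under $U_\varphi(\RR n)$. By faithfulness $\alpha_{sn}(A)=A$ for $s\geq0$, and \eqref{erg} applies. The last claim holds because the modular group fixes the centre pointwise.
\end{proof}

\paragraph{Proof of Theorem~\ref{T1}.}
Assume (i). Let $r$ be the largest projection in $\cM$ with $\varphi(r)=0$. For $a\in\Wc$ we have $\varphi(\alpha_a(r))=0$, so $\alpha_a(r)\leq r$. By Lemma~\ref{LRS}, $r$ commutes with $U$, and \eqref{erg} gives $r=0$. Thus $\varphi$ is faithful. For $q\in\spec U_\varphi$, \eqref{add0} gives $\inf P_\pm+q^0\pm q^1\geq\inf P_\pm$, so $U_\varphi$ is positive. The mirror argument gives (ii). By Lemma~\ref{Lmau}, $\cM$ is a factor.

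Assume (ii). Then $\pi_\psi$ is faithful and normal on $\cM'$, hence quasi-equivalent to the defining representation. Consequently $\cY^*\cH_\psi$ is total in $\cH$, and the products $Y_1^*Y_2$ with $Y_1,Y_2\in\cY$ span a $\sigma$-weakly dense ideal of $\cM$. The normal state $\varphi$ does not vanish on this ideal, so $\bar\cH\neq0$. Lemma~\ref{Ladd} gives
\begin{equation}\label{sum}
(p^0\pm p^1)+(q^0\pm q^1)\geq0,\qquad p\in\spec U,\quad q\in\spec\bar U .
\end{equation}
Fixing $q$, we obtain (i).

Now let $U$ be normalized. Taking the infimum over $p$ in \eqref{sum} shows that $\bar U$ is positive. So all four representations $U_\varphi$, $U$, $\bar U$, $U_\psi$ are positive. By Lemma~\ref{LRS}, the spaces $\pi_\varphi(\cM)\Omega_\varphi$, $[\cY]$ and $\pi_\psi(\cM')\Omega_\psi$ are dense in $\cH_\varphi$, $\bar\cH$ and $\cH_\psi$. In particular, $\Omega_\psi$ is cyclic and separating for $\cN$. Since $\cY^*\cN\subset\cY^*$, the space $\cY^*\Omega_\psi$ is dense in $\cH$.

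Let $\mathbf M$ be the commutant of $\{A'\oplus\pi_\psi(A'):A'\in\cM'\}$ on $\cH\oplus\cH_\psi$. Its elements are the matrices
\[
X=\begin{pmatrix}A&Y_1^*\\ Y_2&B\end{pmatrix},\qquad A\in\cM,\quad Y_1,Y_2\in\cY,\quad B\in\cN .
\]
Consider the normal positive functional $\theta(X)=\varphi(A)+\langle\Omega_\psi,B\Omega_\psi\rangle$. We have
\[
\theta(X^*X)=\varphi(A^*A)+\|Y_1^*\Omega_\psi\|^2+\varphi(Y_2^*Y_2)+\|B\Omega_\psi\|^2 .
\]
If $Y_1^*\Omega_\psi=0$, then $Y_1^*$ vanishes on $\pi_\psi(\cM')\Omega_\psi$, so $Y_1=0$. Hence $\theta$ is faithful. By the density statements above, its GNS space and GNS map are
\[
\cH_\varphi\oplus\cH\oplus\bar\cH\oplus\cH_\psi,\qquad
\Lambda(X)=\pi_\varphi(A)\Omega_\varphi\oplus Y_1^*\Omega_\psi\oplus[Y_2]\oplus B\Omega_\psi .
\]
Put $\mathbf U=U_\varphi\oplus U\oplus\bar U\oplus U_\psi$ and $\gamma_a=\Ad\big(U(a)\oplus U_\psi(a)\big)$. For $a\in\Wc$, $\gamma_a$ maps $\mathbf M$ into itself, and inspection of the four entries gives
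\[
\Lambda(\gamma_a(X))=\mathbf U(a)\Lambda(X).
\]
It follows that $\Ad\mathbf U(a)\circ\pi_\theta=\pi_\theta\circ\gamma_a$, where $\pi_\theta$ is the GNS representation. Moreover, $\mathbf U$ is positive and fixes the cyclic and separating vector $\Lambda(1)$. So Borchers' theorem applies to $\pi_\theta(\mathbf M)$ and $\mathbf U$.

The map $\Lambda(X)\mapsto\Lambda(X^*)$ acts as the Tomita operator on $\cH_\varphi$ and on $\cH_\psi$. It maps the second summand to the third by \eqref{S}, and the third to the second by the inverse of \eqref{S}. Thus $S$ is closable, and the modular objects of $\theta$ are
\[
\boldsymbol\Delta=\Delta_\varphi\oplus\Delta\oplus J\Delta^{-1}J^{-1}\oplus\Delta_\psi,\qquad
\mathbf J=J_\varphi\oplus\begin{pmatrix}0&J^{-1}\\ J&0\end{pmatrix}\oplus J_\psi .
\]
Since $\|SY^*\Omega_\psi\|^2=\varphi(Y^*Y)$, we have $\Delta=d\varphi/d\psi$ by (A1). Restricting the relations \eqref{B} for $\boldsymbol\Delta$, $\mathbf J$, $\mathbf U$ to the two middle summands gives \eqref{DU} and \eqref{JU}.

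For the converse, (A1) and \eqref{DU} give $\sigma_t^\varphi\circ\alpha_a=\alpha_{\lambda_ta}\circ\sigma^\varphi_t$ on $\cM$ for $a\in\Wc$. Since $\varphi\circ\sigma_t^\varphi=\varphi$,
\[
\|\varphi\circ\alpha_a-\varphi\|=\|\varphi\circ\alpha_{\lambda_ta}-\varphi\| .
\]
Take $a=s\ell_\pm$ with $s\geq0$ and let $t\to\pm\infty$. The right hand side tends to zero, because $\varphi$ is normal and $U$ is strongly continuous. So $\varphi$ is invariant under $\alpha_{s\ell_\pm}$, and hence under $\alpha_{sn}$. The argument for $\psi$ is the same.\qed

\paragraph{Proof of Proposition~\ref{P1}.}
By (A1), $\Ad\Delta^{it}$ preserves $\cM$, and \eqref{I1} and \eqref{I2} hold on $\cM$ and $\cM'$ respectively.

Let $A'\in\cM'$ and $B=J_\psi\pi_\psi(A')J_\psi\in\cN$. Regard $\cN$ and $\cY^*$ as corners of $\mathbf M$, and $\Omega_\psi$ as a vector in the fourth summand. For $Y\in\cY$, the operator $\mathbf J\pi_\theta(B)\mathbf J$ commutes with $\pi_\theta(Y^*)$. It maps $\Omega_\psi$ to $\pi_\psi(A')\Omega_\psi$. Hence it maps $Y^*\Omega_\psi$ to $Y^*\pi_\psi(A')\Omega_\psi=A'Y^*\Omega_\psi$. Since $\pi_\theta(B)$ acts on $\bar\cH$ as $\bar\pi(B)$, this says that $J^{-1}\bar\pi(B)J=A'$. So \eqref{I3} holds on $\cM'$.

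The statements for the translated algebras follow from \eqref{DU} and \eqref{JU}, the relations \eqref{B} in $\cH_\varphi$ and $\cH_\psi$, and the covariance of $\pi_\varphi$, $\pi_\psi$ and $\bar\pi$.\qed

\paragraph{Proof of Theorem~\ref{T2}(a).}
The estimate used here is due to Buchholz and Fredenhagen \cite{BF}. We include a proof, since we need it for all $d\geq2$ and for operators in $\cL'$. Let $Q=P\cdot n$. We write $b(p,r)$ for open Euclidean balls, and $F(\cdot)$ for the spectral measure of $U$.

Choose $p_0,\dots,p_d\in H_m$ such that the vectors $p_i-p_0$, $i\geq1$, form a basis of $\RR^d$. Put $\Gamma_i=b(p_i-p_{i-1},\varepsilon)$ and $\Gamma=\Gamma_1\times\dots\times\Gamma_d$. For $k=(k_1,\dots,k_d)\in\Gamma$ put $q_i=k_1+\dots+k_i$. We fix $\varepsilon$ so small that $q_1,\dots,q_d$ is always a basis, and that each ball $b(p_i,(3d+1)\varepsilon)$ meets $\spec U$ only in $H_m$. Let
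\[
F_i=F\big(b(p_i,\varepsilon/4)\big)\neq0,\qquad G=F\big(b(p_0,(2d+1)\varepsilon)\big).
\]
For local operators $A_1,\dots,A_d\in\pi(\cA)$ and $g\in C_c^\infty(\Gamma)$ define
\[
B(g)=\int\check g(x_1,\dots,x_d)\,\alpha_{x_d}(A_d)\cdots\alpha_{x_1}(A_1)\,dx,
\qquad g(k)=\int\check g(x)\,e^{i\sum_lk_l\cdot x_l}\,dx .
\]
If $g=g_1\otimes\dots\otimes g_d$, then $B(g)=A_d(g_d)\cdots A_1(g_1)$. Here $A(g_i)=\int\check g_i(x)\alpha_x(A)\,dx$ transfers energy-momentum in $\Gamma_i$, and $[P^\mu,A(g_i)]=A(k_i^\mu g_i)$.

\emph{Step 1: $B(g)$ can be chosen non-zero on $F_0\cH$.} Let $g_i=1$ on a neighbourhood of the closure of $b(p_i-p_{i-1},\varepsilon/2)$. Then $F_iA(g_i)F_{i-1}=F_iAF_{i-1}$ for all local $A$. We claim that if $F_{i-1}\eta\neq0$, then $F_iA(g_i)\eta\neq0$ for some local $A$. Otherwise, replacing $A$ by its translates, we get $F_iA(g_i)U(x)\eta=0$ for all $x$. Hence $F_iAF_{i-1}\eta=0$ for all local $A$, which contradicts irreducibility. Starting from a unit vector $\Phi\in F_0\cH$ and applying the claim $d$ times, we find $A_1,\dots,A_d$ with $B(g_1\otimes\dots\otimes g_d)\Phi\neq0$. We keep these $A_i$ fixed.

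\emph{Step 2: on these vectors, $Q$ acts as an almost local operator.} Let $g$ be any product function in $C_c^\infty(\Gamma)$, and put $D=A_i(g_i)\cdots A_1(g_1)$. By the choice of $\varepsilon$, the ranges of $G$ and of $DG$ lie in $F(H_m)\cH$. So $P^2DG=DP^2G$. Commuting $P^2$ through $D$ and multiplying from the left by the remaining factors, we obtain
\begin{equation}\label{shell}
2\,B(q_i^\mu g)\,P_\mu G=-B(q_i^2g)\,G,\qquad i=1,\dots,d,
\end{equation}
with summation over $\mu$. By linearity and continuity, \eqref{shell} holds for all $g\in C_c^\infty(\Gamma)$. Write $n=2\sum_ic_iq_i$ with smooth functions $c_i$ on $\Gamma$. Apply \eqref{shell} to $c_ig$, sum over $i$, and use $[Q,B(g)]=B((q_d\cdot n)g)$. This gives
\[
Q\,B(g)\,G=B(g')\,G,\qquad g'=\Big(q_d\cdot n-\sum_ic_i\,q_i^2\Big)g .
\]

\emph{Step 3: the limit states.} Take $g$ from Step 1, rescaled so that $\Psi=B\Phi$ is a unit vector, where $B=B(g)$. Put $C=B(g')$, so that $Q\Psi=C\Phi$. The vectors $\Phi$, $B^*C\Phi$ and $C^*B\Phi$ lie in $G\cH$, and $GB^*CG=GB^*QBG=GC^*BG$. Therefore $B^*C\Phi=C^*B\Phi$. For bounded $X$ and $X_s=\alpha_{sn}(X)$ it follows that
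\begin{align*}
\frac{d}{ds}\langle\Psi,X_s\Psi\rangle
&=i\langle\Phi,(C^*X_sB-B^*X_sC)\Phi\rangle\\
&=i\langle\Phi,([C^*,X_s]B-[B^*,X_s]C)\Phi\rangle .
\end{align*}
If $X\in\cL'$, then $X_s$ commutes with all observables localized in $W'+sn$. Since $\check g$ and $\check g'$ are Schwartz functions, the right hand side is bounded by $h(s)\|X\|$, with $h$ independent of $X$ and rapidly decreasing as $s\to+\infty$. So the normal states $\langle\Psi,\alpha_{sn}(\cdot)\Psi\rangle$ on $\cL'$ converge in norm. Their limit is an asymptotic state. Letting $s\to-\infty$ gives an asymptotic state on $\cR'$ in the same way. Thus the sector is admissible. It is normalized because $H_m\subset\spec U\subset\overline V_+$.

Finally, let $\omega$ be the asymptotic state on $\cR$. It is faithful by Theorem~\ref{T1}. Put $\pi_R=\pi_\omega\circ\pi$. The vector $\Omega_\omega$ is cyclic for $\pi_R$, since $\pi_\omega$ is normal on each $\cR_x$. Iterating \eqref{add0} gives $p+lq\in\overline V_+$ for $p\in\spec U$, $q\in\spec U_\omega$ and all $l\in\mathbb N$. Hence $q\in\overline V_+$, and $\pi_R$ is a vacuum. It is quasi-equivalent to $\pi$ on $\cA(W)$, because $\pi_\omega$ is faithful and normal on $\cR$. The left vacuum is obtained likewise.\qed

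\paragraph{Proof of Theorem~\ref{T2}(b).}
First let $\pi$ be any interpolating sector, and let $(\cH_R,U_R,\Omega_R)$ belong to $\pi_R$. By Lemma~\ref{LRS}, $\Omega_R$ is cyclic for both $\pi_R(\cA(W))$ and $\pi_R(\cA(W'))$. By locality it is separating for their weak closures. The isomorphism $\cR\to\pi_R(\cA(W))''$ intertwines the translations by vectors in $\Wc$, and so extends covariantly to $\cR_\infty$. Hence $\omega_R$ is a faithful asymptotic state on $\cR$, and its GNS representation of the translations is $U_R$, which is positive. By Lemma~\ref{Lmau}, $\cR$ is a factor. The same statements hold for $\omega_L$ and $\cL$.

Now let the index be finite. By (A3) there are a normal conditional expectation $E:\cL'\to\cR$ and a constant $c$ with $X\leq cE(X)$ for $X\geq0$. Put $\varphi_0=\omega_R\circ E$. For $X\geq0$ in $\cL'$ and $s\geq0$,
\[
\varphi_0(\alpha_{sn}(X))\leq c\,\varphi_0\big(\alpha_{sn}(E(X))\big)=c\,\omega_R(E(X))=c\,\varphi_0(X).
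\]
So any weak$^*$ cluster point of the states $\varphi_0\circ m_T$, $T\to\infty$, is dominated by $c\varphi_0$, and is therefore normal. It is invariant under $\alpha_{sn}$, $s\geq0$, so it is an asymptotic state on $\cL'$. Since $\cL\subset\cR'$ also has finite index, $\cR'$ has an asymptotic state as well. Condition (ii) of Theorem~\ref{T1} holds for $\cM=\cL'$ and $\psi=\omega_L$. Hence $U$ is semibounded.\qed

\paragraph{Proof of Theorem~\ref{T3}.}
Normalize $U$, and let $\varphi$ and $\psi$ be the asymptotic states on $\cL'$ and $\cR'$. By uniqueness, $\varphi$ extends $\omega_R$. So we may identify $\cH_R$ with the closure of $\pi_\varphi(\cR_\infty)\Omega_\varphi$ in $\cH_\varphi$. Let $e_R$ be the projection onto it. It commutes with $\pi_\varphi(\cR_\infty)$, and $\pi_\varphi\circ\pi$ acts on $\cH_R$ as $\pi_R$.

For $X\in\cL'$, the operator $e_R\pi_\varphi(X)e_R$ commutes with $\pi_R(\cA(W'))$. By wedge duality it lies in $\pi_R(\cA(W))''=\pi_\varphi(\cR)e_R$. So there is a unique $E(X)\in\cR$ with
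\[
e_R\,\pi_\varphi(X)\,e_R=\pi_\varphi(E(X))\,e_R .
\]
The map $E$ is a normal conditional expectation with $\varphi=\omega_R\circ E$. It is faithful because $\varphi$ is.

Theorem~\ref{T1}, applied to $\cL'$ and to $\cR$, shows that both
\[
\Delta_1=\frac{d\varphi}{d\omega_L}\qquad\text{and}\qquad\Delta_2=\frac{d\omega_R}{d\psi}
\]
satisfy \eqref{DU}. Hence $\Delta_2^{-it}\Delta_1^{it}$ commutes with $U$. By (A1) and (A2), both $\Delta_1^{it}$ and $\Delta_2^{it}$ implement $\sigma_t^{\omega_R}$ on $\cR$. So $\Delta_2^{-it}\Delta_1^{it}$ also lies in $\cR'$, and it is a scalar by \eqref{erg}. Therefore $\Delta_2=\mu\Delta_1$ for some $0<\mu<\infty$. With (A3) we get
\[
\frac{d\omega_R}{d(\omega_L\circ E^{-1})}=\Delta_1=\mu^{-1}\Delta_2=\frac{d\omega_R}{d(\mu\psi)} .
\]
Thus $\omega_L\circ E^{-1}=\mu\psi$. Evaluating at $1$ gives $\operatorname{Ind}E=\mu<\infty$.

By (A3), the algebra $\cR'\cap\cL'$ is finite dimensional. It is invariant under $\sigma^\varphi$, because $\cR$ is. The group $\sigma^\varphi$ acts on it unitarily for the scalar product given by $\varphi$, so it is spanned by eigenvectors. These are scalars by Lemma~\ref{Lmau}. Uniqueness of $E$ now follows from (A2). The last assertion of the theorem follows from Theorem~\ref{T2}(a).\qed

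\paragraph{Proof of Corollary~\ref{C1}.}
The sector interpolates between two copies of the vacuum. We have $\cR=\rho(\cA_0(W))$, $\cL=\cA_0(W')$ and $\cL'=\cA_0(W)$. Put $\phi_\rho=d_\rho^{-1}R^*\bar\rho(\cdot)R$. Then $E=\rho\circ\phi_\rho$ is a normal conditional expectation of $\cL'$ onto $\cR$. By \eqref{conj}, $\bar R^*\rho(\bar\rho(A)R)=\overline{\chi_{\bar\rho}}\,A$ for $A\in\cA_0(W)$. Hence $A^*A\leq d_\rho^2\,E(A^*A)$, and the index is finite.

Theorems~\ref{T2}(b) and \ref{T3} now show that $U_\rho$ can be normalized and that the relative commutant is trivial. They also show that the asymptotic state on $\cM=\cL'$ is $\varphi=\langle\Omega,\phi_\rho(\cdot)\Omega\rangle$. The same argument applies to the wedge $W+x$ for $x\in-\Wc$. So this formula for $\varphi$ holds on $\cM_x=\cA_0(W+x)$.

Further, $\cH_\psi=\cH_0$, $U_\psi=U_0$, and $\pi_\psi$ is the identity on $\cL$. Hence $\beta_x(\cY)=\cA_0(W+x)$ for $x\in-\Wc$, and
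\[
V[Y]=d_\rho^{-1/2}\,\bar\rho(Y)R\,\Omega
\]
defines an isometry $V:\bar\cH\to\cH_0$. It is onto, because
\begin{equation}\label{inv}
\bar\rho\big(\bar R^*\rho(A)\big)R=\chi_\rho A,\qquad A\in\cA_0(W).
\end{equation}
It intertwines $\bar\pi$ with $\bar\rho$. So $U_{\bar\rho}=V\bar UV^*$ implements the translations in $\bar\rho$. Moreover, $S_\rho$ is the closure of $d_\rho^{1/2}VS$, so that $\Delta_\rho=d_\rho\Delta$ and $J_\rho=VJ$. The first two relations are now \eqref{DU} and \eqref{JU}. The second shows that $U_{\bar\rho}$ is normalized.

By \eqref{inv} and its counterpart for $\bar\rho$, we have $S_\rho S_{\bar\rho}=\chi_\rho$ and $S_{\bar\rho}S_\rho=\chi_{\bar\rho}$ on the common core $\cA_0(W)\Omega$, which both operators leave invariant. Hence $S_\rho=\chi_\rho S_{\bar\rho}^{-1}$. Uniqueness of the polar decomposition gives $J_\rho=\chi_\rho J_{\bar\rho}^{-1}$ and $\Delta_\rho=J_{\bar\rho}\Delta_{\bar\rho}^{-1}J_{\bar\rho}^{-1}$. These are the last two relations.\qed

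\paragraph{Proof of Corollary~\ref{C2}.}
Part (a) follows from \eqref{DU} and the first statement of Proposition~\ref{P1}.

For (b), note that $j=-1$ when $d=2$. So \eqref{JU} reads $JPJ^{-1}=\bar P$, and $U$ and $\bar U$ have the same spectral measure class and multiplicities. The representation $\bar\pi$ is normal on $\cN\supset\pi_L(\cA(W))''$, and faithful there by \eqref{I3}. Hence $\pi^c$ is quasi-equivalent to $\pi_L$ on $\cA(W)$.

Let $A\in\cA(W')$ be local and $Y_1,Y_2\in\cY$. We identify $\cH_R$ with a subspace of $\cH_\varphi$ as in the proof of Theorem~\ref{T3}; this did not use duality. Then
\[
\langle[Y_1],\pi^c(A)[Y_2]\rangle=\varphi\big(Y_1^*Y_2\,\pi(A)\big)=\langle\pi_\varphi(Y_2^*Y_1)\Omega_\varphi,\pi_R(A)\Omega_R\rangle .
\]
Since $[\cY]$ is dense, $\pi^c$ extends to a normal representation of $\pi_R(\cA(W'))''$. If $Z$ is in its kernel, then $Z\Omega_R$ is orthogonal to the total set of vectors $\pi_\varphi(Y_2^*Y_1)\Omega_\varphi$. So $Z\Omega_R=0$, and $Z=0$. Thus $\pi^c$ is quasi-equivalent to $\pi_R$ on $\cA(W')$.

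For (c), duality gives $\pi_L(\cA(\cO))''=\cN_x\cap\cN_y'$. By \eqref{B}, $\Ad J_\psi$ maps this algebra onto $\cN_{-x}'\cap\cN_{-y}=\pi_L(\cA(-\cO))''$. The claim follows from \eqref{I3} and the normality of $\pi_\psi$ on $\cM'_y$ and of $\bar\pi$ on $\cN_{-y}$.\qed

\appendix
\section{Spatial Derivatives and the Index}

We state the standard results used above.

\medskip\noindent
(A1) \cite{C80}. Let $\varphi$ and $\psi$ be faithful normal states on $\cM$ and $\cM'$. Let $(\pi_\psi,\Omega_\psi)$ be the GNS representation of $\cM'$, and define $\cY$ as in \eqref{Y}. The densely defined quadratic form $Y^*\Omega_\psi\mapsto\varphi(Y^*Y)$, $Y\in\cY$, is closable. The positive self-adjoint operator associated with its closure is the spatial derivative $d\varphi/d\psi$. It is injective, and $(d\varphi/d\psi)^{it}$ implements $\sigma_t^\varphi$ on $\cM$ and $\sigma_{-t}^\psi$ on $\cM'$. The definition extends to faithful normal semifinite weights. One has $d\varphi/d(\mu\psi)=\mu^{-1}d\varphi/d\psi$, and for fixed $\varphi$ the derivative determines $\psi$.

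\medskip\noindent
(A2) \cite{T72,C73}. Let $E$ be a faithful normal conditional expectation of $\cM$ onto $\cR$, and let $\omega$ be a faithful normal state on $\cR$. Then $\sigma^{\omega\circ E}$ leaves $\cR$ invariant and restricts there to $\sigma^\omega$. If $\cR'\cap\cM=\CC1$, then $E$ is the only normal conditional expectation of $\cM$ onto $\cR$.

\medskip\noindent
(A3) \cite{K86,BDH}. Let $\cR\subset\cM$ be factors and $E$ as in (A2). There is a unique faithful normal semifinite operator valued weight $E^{-1}$ from $\cR'$ to $\cM'$ such that
\[
\frac{d(\omega\circ E)}{d\omega'}=\frac{d\omega}{d(\omega'\circ E^{-1})}
\]
for all faithful normal states $\omega$ on $\cR$ and $\omega'$ on $\cM'$. The index of $E$ is the scalar $\operatorname{Ind}E=E^{-1}(1)\in[1,\infty]$. It is finite if and only if there is a constant $c$ with $X\leq cE(X)$ for all positive $X\in\cM$. The inclusion has finite index if some $E$ has. In that case $\cM'\subset\cR'$ has finite index too, and $\cR'\cap\cM$ is finite dimensional.

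\end{document}
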